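\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}

\title{Shallow water waves with linear growth:\\ sharp well-posedness of the $b$-family in asymptotic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McOwen and Topalov proved that the $b$-family, which includes the Camassa--Holm and Degasperis--Procesi equations, is locally well-posed in spaces of bounded functions with asymptotic expansions at $\pm\infty$. We prove well-posedness for expansions that grow up to linearly, with real powers and logarithms, at every regularity $s>3/2$. The expansion persists for as long as the slope stays bounded. We also prove existence in a critical space of linearly growing data with no expansion, and uniqueness among all solutions with bounded slope. For $b\ne-1$, no superlinear term can be allowed. For $b\neq0$ we find the exact threshold for perturbations of $u_0=x$: a solution with bounded slope exists if the perturbation and its derivatives are $O(|x|^{-1/2})$, and this fails if the bound is multiplied by any function increasing to infinity.
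\end{abstract}

\section{Introduction}

The $b$-family on the line is
\[
\mu_t+u\mu_x+b\mu u_x=0,\qquad \mu=u-u_{xx},\qquad b\in\R .
\]
It is the Camassa--Holm (CH) equation for $b=2$ and the Degasperis--Procesi equation for $b=3$. Let $P=(1-\partial_x^2)^{-1}$ be convolution with $\frac12e^{-|x|}$. Let $K=\partial_xP$ be convolution with $k(x)=-\frac12\operatorname{sgn}(x)e^{-|x|}$, so that $\partial_xK=P-1$. For functions of polynomial growth the equation is equivalent to
\begin{equation}\label{eq}
u_t+F(u)=0,\qquad F(u)=(1+bP)(uu_x)+\kappa K(u_x^2),\qquad \kappa=\tfrac{3-b}2 .
\end{equation}

\subsection{Previous results}

McOwen and Topalov \cite{MT} introduced the spaces $\mathcal A^m_{n,N}$ and $\mathbb A^m_{n,N}$. Their elements have expansions $\sum_{k=n}^Nc_k^\pm x^{-k}$ at $\pm\infty$, with remainder in the weighted Sobolev space $W^m_N$ or $H^m_N$ respectively (defined below). For all $b$ and all integers $m\ge3$, $N\ge0$, they proved local well-posedness in $\mathcal A^m_{n,N}$ for $n\ge1$ and in $\mathbb A^m_{n,N}$ for $n\ge0$. Their existence time depends on the full norm of the data. They also showed that $c_k^\pm$ is conserved for $k\le\min(2n,N)$. They remarked, without proof, that $m>3/2$ is accessible and that their group of diffeomorphisms can be enlarged by linear terms. They stated no well-posedness result for growing data.

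To my knowledge, \cite{MT} is still the strongest result on this problem. The following related results are known for CH.
\begin{itemize}
\item Brandolese \cite{Br} proved that weighted $L^p$ bounds persist for $H^s$ solutions.
\item Grunert, Holden and Raynaud \cite{GHR} constructed global conservative solutions with finite nonzero limits at $\pm\infty$.
\item Local well-posedness holds in $B^{3/2}_{2,1}$ (Danchin \cite{Da}) and in $B^{1+1/p}_{p,1}$ for $p<\infty$ (Ye, Yin and Guo \cite{YYG}). In a weaker sense it holds for periodic Lipschitz data \cite{DKT} and in $H^1\cap W^{1,\infty}$ \cite{LPS}.
\item Well-posedness fails in $H^{3/2}$, and this extends to $1<b\le3$ (Guo, Liu, Molinet and Yin \cite{GLMY}).
\end{itemize}
All of these concern bounded solutions. Theories for growing data exist for KdV \cite{BS}, mKdV \cite{KPST} and the Euler equations \cite{MT2}. For the $b$-family I know only of special unbounded solutions, such as the ramp $x/(1+(b+1)t)$.

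\subsection{Definitions}

Put $\jb x=(1+x^2)^{1/2}$ and $\|u\|_{\Lip}=|u(0)|+\|u'\|_\infty$. A \emph{Lipschitz solution} on $[0,T]$ is a function $u\in C([0,T]\times\R)$ with $u_x\in L^\infty([0,T]\times\R)$ that satisfies \eqref{eq} in distributions. It may grow linearly in $x$. On $[0,T^*)$, the term means a Lipschitz solution on each $[0,T]$ with $T<T^*$.

\emph{Remainders.} Let $L^2_\gamma$ have the norm $\|f\|_{(\gamma)}=\|\jb x^\gamma f\|_{L^2}$. Fix $\theta\in[0,1]$. For an integer $m\ge0$, define $X^m_\gamma$ by
\[
\|f\|_{X^m_\gamma}=\sum_{j=0}^m\|\partial^jf\|_{(\gamma+\theta j)} .
\]
For $0<\sigma<1$, use real interpolation to define
\[
X^\sigma_\gamma=(X^0_\gamma,X^1_\gamma)_{\sigma,2},\qquad
X^{m+\sigma}_\gamma=\{f\in X^m_\gamma:\ \partial^mf\in X^\sigma_{\gamma+\theta m}\}.
\]
We write $H^s_\gamma$ for $X^s_\gamma$ when $\theta=0$, and $W^s_\gamma$ when $\theta=1$. If $\gamma\ge0$, then $X^s_\gamma\subset H^s$.

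\emph{Expansions.} Fix $\delta\ge0$ and a smooth function $\chi$ with $\chi=0$ on $(-\infty,1]$ and $\chi=1$ on $[2,\infty)$. For a finite set $I\subset[-\delta-\frac12,\infty)\times\mathbb N_0$, let
\[
V_I=\operatorname{span}\{\chi(\pm x)|x|^\alpha\log^l|x|:\ (\alpha,l)\in I\},\qquad
\fA^s_{I,\delta}=V_I\oplus X^s_\delta .
\]
We call $I$ \emph{admissible} if the following two conditions hold.
\begin{itemize}
\item[(I1)] Each $(\alpha,l)\in I$ has $\alpha<1$ or equals $(1,0)$.
\item[(I2)] If $(\alpha,l),(\alpha',l')\in I$, $j\in\mathbb N_0$ and $\alpha''=\alpha+\alpha'-1-2j\ge-\delta-\frac12$, then $(\alpha'',l'')\in I$ for $0\le l''\le l+l'$.
\end{itemize}
Condition (I1) says that the growth is at most linear. Condition (I2) includes the terms that the nonlinearity generates. Since $1-\alpha''=(1-\alpha)+(1-\alpha')+2j$, every finite set satisfying (I1) lies in an admissible one.

The choice $\delta=N$, $I=\{(-k,0):n\le k\le N\}$ gives $\mathcal A^s_{n,N}$ for $\theta=1$ and $\mathbb A^s_{n,N}$ for $\theta=0$, with equivalent norms. We use this notation for negative $n$ too. This $I$ is admissible exactly when $n\ge-1$.

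\subsection{New results}

\begin{theorem}\label{A}
Let $b\in\R$, $\theta\in[0,1]$, $\delta\ge0$ and $s>3/2$. Let $I$ be admissible and put $\fA=\fA^s_{I,\delta}$.
\begin{itemize}
\item[(a)] Each $u_0\in\fA$ has a unique maximal Lipschitz solution $u$. Its lifespan satisfies $T^*\ge c/\|u_0\|_{\fA}$, with $c>0$ independent of $u_0$, and $u\in C([0,T^*);\fA)$. If $T^*<\infty$, then $\sup_{t<T^*}\|u_x(t)\|_\infty=\infty$. In particular, the lifespan does not depend on $s,\delta,\theta$ or $I$.
\item[(b)] If $u_0^n\to u_0$ in $\fA$ and $T<T^*$, then for large $n$ the solutions $u^n$ exist on $[0,T]$, and $u^n\to u$ in $C([0,T];\fA)$.
\item[(c)] The $V_I$-component of $u$ solves a closed triangular system of ODEs that does not involve the remainder. The limits $a_\pm(t)=\lim_{x\to\pm\infty}u_x(t,x)$ are
\begin{equation}\label{slopes}
a_\pm(t)=\frac{a_\pm(0)}{1+(b+1)a_\pm(0)t}.
\end{equation}
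\end{itemize}
\end{theorem}

For example, Theorem \ref{A} applies to $\jb x$, $\jb x^{1/2}$ and $\log\jb x$. The next corollary contains both main theorems of \cite{MT}.

\begin{corollary}\label{cor}
For all integers $m\ge2$, $N\ge0$ and $n\ge-1$, Theorem \ref{A} holds in $\mathcal A^m_{n,N}$ and in $\mathbb A^m_{n,N}$. The solution map is also continuous into $C^1([0,T];\mathcal A^{m-1}_{n,N})$, respectively $C^1([0,T];\mathbb A^{m-1}_{n,N})$. The one exception is $\mathbb A^m_{-1,N}$, where the remainder is $C^1$ with values in $H^{m-1}_{N-1}$. If $n\ge0$, then $c_k^\pm$ is conserved for $k\le\min(2n,N)$.
\end{corollary}

Existence does not require an expansion. Take $\psi_0\in C_c^\infty(-2,2)$ with $\psi_0=1$ on $[-1,1]$, and put $\psi_j(x)=\psi_0(2^{-j}x)-\psi_0(2^{1-j}x)$ for $j\ge1$. Write $B=B^{1/2}_{2,1}(\R)$ and define spaces $\cB$ and $\cZ$ by
\[
\|f\|_{\cB}=\sup_{j\ge0}\|(\psi_jf)(2^j\,\cdot)\|_B,\qquad \|u\|_{\cZ}=|u(0)|+\|u'\|_{\cB}.
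\]
By Lemma \ref{lemB} below, $\cZ$ contains $B^{3/2}_{2,1}$ and all the spaces in Theorem \ref{A}. It also contains every $C^2$ function with $u'=O(1)$ and $u''=O(|x|^{-1})$, and every $C^2$ function with $u',u''=O(|x|^{-1/2})$.

\begin{theorem}\label{B}
Let $b\in\R$.
\begin{itemize}
\item[(a)] Two Lipschitz solutions with the same initial value coincide.
\item[(b)] If $\|u_0\|_{\cZ}\le\varrho$, there is a Lipschitz solution on $[0,c/\varrho]$ with $u(0)=u_0$ and $\|u(t)\|_{\cZ}\le C\varrho$. Here $c,C>0$ depend only on $b$.
\item[(c)] For $u_0\in\cZ$, the maximal Lipschitz solution is bounded in $\cZ$ on compact subintervals of $[0,T^*)$. If $T^*<\infty$, then $\sup_{t<T^*}\|u_x(t)\|_\infty=\infty$.
\end{itemize}
\end{theorem}

The last theorem shows that the hypotheses are sharp.

\begin{theorem}\label{C}
\begin{itemize}
\item[(a)] Let $b\ne-1$, $s>3/2$ and $\delta\ge0$. Suppose that $I$ violates (I1), and let $(\alpha,l)$ be its lexicographically largest element. If $u\in C([0,T];\fA^s_{I,\delta})$ solves \eqref{eq} and $T>0$, then both coefficients of $|x|^\alpha\log^l|x|$ vanish for all $t\in[0,T]$.
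\item[(b)] Let $b\ne0$, and let $h:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There is a real $f\in C^\infty(\R)$ with
\begin{equation}\label{hbound}
|f^{(j)}(x)|\le C_j\,h(|x|)\jb x^{-1/2}\qquad\text{for all }j\ge0
\end{equation}
such that $u_0=x+f$ has no Lipschitz solution on any interval $[0,T]$, $T>0$.
\end{itemize}
\end{theorem}

Thus, for $b\ne-1$, \emph{the problem is well-posed in $\mathcal A^m_{n,N}$ or $\mathbb A^m_{n,N}$ if and only if $n\ge-1$.} The value $b=-1$ is a true exception to Theorem \ref{C}(a), because $(x-2t)^2$ is then a solution. We make no claim about well-posedness for superlinear data when $b=-1$.

If \eqref{hbound} holds with $h=1$, Theorem \ref{B} gives a solution, so the threshold in Theorem \ref{C}(b) is exact. Taking $h(r)=\log(e+r)$ shows that, for $b\ne0$, the remainder space $H^s$ cannot be replaced by $H^s_\delta$ with $\delta<0$. Nor can it be replaced by an $L^p$ Sobolev space with $p>2$, in contrast with the bounded theory of \cite{YYG}.

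\subsection{Method}

The proof in \cite{MT} treats the equation as an ODE in Lagrangian coordinates. For growing data this meets an obstacle: the linearization of $F$ at $u=x$ contains $v\mapsto bK(xv)$, which is unbounded on both $H^m_N$ and $W^m_N$ if $b\ne0$. However, this operator is skew-adjoint up to a bounded error in every $L^2_\gamma$. That cancellation gives existence and persistence. The same operator produces dispersion whose strength grows with $|x|$, which gives Theorem \ref{C}(b).

Several ideas are borrowed. Subtracting a formal solution follows \cite{BS,KPST}. The rescaled dyadic norm is modelled on Triebel's weighted spaces. The uniqueness proof combines Lagrangian variables, as in \cite{DKT,LPS}, with Ovsyannikov's iteration in a scale of spaces. Continuous dependence follows Kato's scheme \cite{Ka}. The focusing in Theorem \ref{C}(b) is related to the dispersive blow-up of Bona and Saut \cite{BoS}.

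\section{Function spaces}

We use standard facts on real interpolation \cite{BL} and Peetre's inequality $\jb x^\gamma\le C\jb y^\gamma\jb{x-y}^{|\gamma|}$. In this section, $\Phi:\R\to\R$ is a Lipschitz function with $\Phi(0)=0$.

\begin{lemma}\label{lemX}
Let $0\le\sigma\le1$ and $\gamma,\gamma',r\in\R$.
\begin{itemize}
\item[(i)] $P$ and $K$ are bounded on every $X^s_\gamma$. So are standard mollifiers at scale $\varepsilon\le1$, uniformly in $\varepsilon$.
\item[(ii)] If $|a|+\jb x|a'|\le A\jb x^{-r}$, then $\|af\|_{X^\sigma_{\gamma+r}}\le CA\|f\|_{X^\sigma_\gamma}$.
\item[(iii)] $\|fg\|_{X^\sigma_{\gamma+\gamma'}}\le C\|f\|_{X^1_\gamma}\|g\|_{X^\sigma_{\gamma'}}$.
\item[(iv)] $\|\Phi(f)\|_{X^\sigma_\gamma}\le\|\Phi'\|_\infty\|f\|_{X^\sigma_\gamma}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i)--(iii) it suffices to treat integer orders and interpolate. Part (i) follows from the inequalities of Peetre and Young, since convolution commutes with $\partial_x$. Part (ii) is the Leibniz rule, using $\theta\le1$. Part (iii) follows from the Leibniz rule and $\|\jb x^\gamma f\|_\infty\le C\|f\|_{X^1_\gamma}$.

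Part (iv) is clear for $\sigma=0,1$. For $0<\sigma<1$, write $\Phi(f)=(\Phi(f)-\Phi(g))+\Phi(g)$ with $g\in X^1_\gamma$. This bounds the $K$-functional of $\Phi(f)$ by $\|\Phi'\|_\infty$ times that of $f$.
\end{proof}

Recall that $B=(L^2,H^1)_{1/2,1}$. We give it the norm
\[
\|g\|_B=\|g\|_{L^2}+\int_0^1\|g(\cdot+y)-g\|_{L^2}\,y^{-3/2}dy .
\]
It embeds in $L^\infty$, its bounded sets are precompact in $L^2_{\rm loc}$, and $\|g\|_B^2\le C\|g\|_{L^2}\|g\|_{H^1}$. In particular, $\cB\subset L^\infty$ and $\|u\|_{\Lip}\le C\|u\|_{\cZ}$.

\begin{lemma}\label{lemB}
\begin{itemize}
\item[(i)] $B\subset\cB$. If $r\ge0$, $|f|\le A\jb x^{-r}$ and $|f'|\le A\jb x^{r-1}$, then $\|f\|_{\cB}\le C_rA$.
\item[(ii)] $\|\Phi(f)\|_{\cB}\le C\|\Phi'\|_\infty\|f\|_{\cB}$.
\item[(iii)] Suppose a linear operator $S$ has norm at most $A$ on the four spaces $W^m_\gamma$ with $m\in\{0,1\}$ and $\gamma\in\{-\frac32,\frac12\}$. Then it has norm at most $CA$ on $\cB$.
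\end{itemize}
\end{lemma}

\begin{proof}
Put $\tilde\psi_j=\psi_{j-1}+\psi_j+\psi_{j+1}$, with $\psi_{-1}=0$. Then $\tilde\psi_j=1$ on $\operatorname{supp}\psi_j$. Define
\[
\mathsf T_jf=(\psi_jf)(2^j\cdot),\qquad \mathsf E_jg=\tilde\psi_j\,g(2^{-j}\cdot).
\]

(i) The norm of $\mathsf T_j$ is at most $C2^{-j/2}$ on $L^2$ and at most $C2^{j/2}$ on $H^1$. Hence it is at most $C$ on $B$. Under the pointwise hypothesis, $\|\mathsf T_jf\|_{L^2}\le CA2^{-jr}$ and $\|\mathsf T_jf\|_{H^1}\le CA2^{jr}$, so $\|\mathsf T_jf\|_B\le CA$.

(ii) We have $\mathsf T_j\Phi(f)=\psi_j(2^j\cdot)\Phi(g_j)$, where $g_j=(\tilde\psi_jf)(2^j\cdot)$ satisfies $\|g_j\|_B\le C\|f\|_{\cB}$. The formula for the norm gives $\|\Phi(g_j)\|_B\le\|\Phi'\|_\infty\|g_j\|_B$. The cutoff $\psi_j(2^j\cdot)$ is the same for all $j\ge1$.

(iii) For $m=0,1$, a change of variables gives
\[
\|\mathsf T_if\|_{H^m}\le C2^{-i(\gamma+1/2)}\|f\|_{W^m_\gamma},\qquad
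\|\mathsf E_jg\|_{W^m_\gamma}\le C2^{j(\gamma+1/2)}\|g\|_{H^m}.
\]
Since $\gamma+\frac12$ may be either $1$ or $-1$, the operator $\mathsf T_iS\mathsf E_j$ has norm at most $CA2^{-|i-j|}$ on $L^2$ and on $H^1$, and hence on $B$. For $f\in\cB$, the series $f=\sum_j\mathsf E_j\mathsf T_jf$ converges in $L^2_{-3/2}$. Therefore $\|\mathsf T_iSf\|_B\le CA\sum_j2^{-|i-j|}\|\mathsf T_jf\|_B\le CA\|f\|_{\cB}$.
\end{proof}

\section{The linear equation}

In this section, $u\in C([0,T]\times\R)$ is any function with $\sup_t\|u(t)\|_{\Lip}\le M$. Thus $|u|\le M\jb x$. Define
\[
Lf=f_t+(1+bP)(uf_x),
\]
where $uf_x$ means $(uf)_x-u_xf$. For $f\in L^\infty(0,T;H^1_\gamma)$,
\begin{equation}\label{comm}
L(f_x)=\partial_x(Lf)-(1+bP)(u_xf_x).
\end{equation}
Solutions of $Lf=g$ are taken to be continuous in $t$ as distributions in $x$.

\begin{proposition}\label{lin}
There are linear operators $S(t,\tau)$ on $\bigcup_\gamma L^2_\gamma$, for $0\le\tau\le t\le T$, with the following properties.
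\begin{itemize}
\item[(a)] Let $Y$ be $\cB$, or $X^\sigma_\gamma$ with $0\le\sigma\le1$. Then $\|S(t,\tau)\|_{Y\to Y}\le Ce^{CMT}$, where $C=C(b,Y)$.
\item[(b)] For $f_0\in L^2_\gamma$ and $g\in L^\infty(0,T;L^2_\gamma)$, the problem $Lf=g$, $f(0)=f_0$ has exactly one solution in $L^\infty(0,T;L^2_\gamma)$, namely
\begin{equation}\label{duh}
f(t)=S(t,0)f_0+\int_0^tS(t,\tau)g(\tau)\,d\tau .
\end{equation}
\item[(c)] If $0\le\sigma<1$ and $f_0\in X^\sigma_\gamma$, then $S(t,\tau)f_0$ is continuous in $(t,\tau)$ with values in $X^\sigma_\gamma$. If $u^n\to u$ locally uniformly, with a common bound $M$, then $S^n(t,\tau)f_0\to S(t,\tau)f_0$ in $X^\sigma_\gamma$, uniformly in $(t,\tau)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the energy inequality.} Let $\rho=\jb x^{2\gamma}$ and $f\in L^2_{\gamma+1}$. Since $k$ is odd,
\[
\int\rho fK(uf)\,dx=\frac12\iint k(x-y)\big[\rho(x)u(y)-\rho(y)u(x)\big]f(x)f(y)\,dx\,dy .
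\]
The bracket equals $\rho(x)(u(y)-u(x))+u(x)(\rho(x)-\rho(y))$. We have $|u(x)|\le M\jb x$ and $|\rho'|\le C\rho/\jb x$. By Peetre's inequality, the absolute value of the bracket is therefore at most $CM\jb{x-y}^p\jb x^\gamma\jb y^\gamma$, for some $p=p(\gamma)$. Young's inequality gives
\begin{equation}\label{cancel}
\Big|\int\rho fK(uf)\,dx\Big|\le CM\|f\|_{(\gamma)}^2 .
\end{equation}

Now let $f\in L^\infty(0,T;H^1_{\gamma+1})$ with $Lf\in L^\infty(0,T;L^2_\gamma)$. Then $f_t\in L^\infty(0,T;L^2_\gamma)$. Using $P(uf_x)=K(uf)-P(u_xf)$, we get
\[
\frac12\frac d{dt}\|f\|_{(\gamma)}^2=\int\rho f\,Lf+\frac12\int(\rho u)_xf^2+b\int\rho fP(u_xf)-b\int\rho fK(uf).
\]
Since $|(\rho u)_x|\le CM\rho$, estimate \eqref{cancel} yields
\begin{equation}\label{energy}
\frac d{dt}\|f\|_{(\gamma)}\le CM\|f\|_{(\gamma)}+\|Lf\|_{(\gamma)} .
\end{equation}

\emph{Step 2: construction.} Suppose first that $u$ and all its $x$-derivatives are bounded. Then $f\mapsto K(uf)-P(u_xf)$ is bounded on every $H^m_\gamma$, so $L$ is a bounded perturbation of a transport operator. Its propagator $S=S(t,\tau)$ exists on all these spaces and preserves the Schwartz class.

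Let $f_0$ be a Schwartz function. Apply \eqref{energy} to $Sf_0$ and, using \eqref{comm}, to $\partial_xSf_0$. For every $\gamma$ this gives
\begin{equation}\label{Sbd}
\|Sf_0\|_{(\gamma)}\le e^{CMT}\|f_0\|_{(\gamma)},\qquad
\|\partial_xSf_0\|_{(\gamma)}\le e^{CMT}\|f_0'\|_{(\gamma)} .
\end{equation}
For two such coefficients $u^1,u^2$, we have $L^1(S^1f_0-S^2f_0)=(1+bP)((u^2-u^1)\partial_xS^2f_0)$. Hence
\begin{equation}\label{Sdiff}
\|S^1f_0-S^2f_0\|_{(\gamma)}\le C(M,T)\,\sup_{t,x}\frac{|u^1-u^2|}{\jb x^2}\;\|f_0'\|_{(\gamma+2)} .
\end{equation}

A general $u$ is a locally uniform limit of such coefficients with bound $2M$: truncate the values of $u$ and mollify in $x$. By \eqref{Sbd} and \eqref{Sdiff}, their propagators converge strongly on each $L^2_\gamma$, uniformly in $(t,\tau)$. Call the limit $S$. It satisfies \eqref{Sbd} and \eqref{Sdiff}. The derivatives of the coefficients converge weak-$*$ in $L^\infty$, so we may pass to the limit in the equation. Thus \eqref{duh} is a solution.

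Part (a) follows from \eqref{Sbd} by interpolation and Lemma \ref{lemB}(iii). For Schwartz $f_0$, the claims in (c) hold in $X^0_\gamma$ by construction and \eqref{Sdiff}. Interpolating with the uniform $X^1_\gamma$ bound gives them in $X^\sigma_\gamma$. Density and (a) give them for general $f_0$.

\emph{Step 3: uniqueness.} Let $f\in L^\infty(0,T;L^2_\gamma)$ satisfy $Lf=0$ and $f(0)=0$. For a mollifier $\eta_\varepsilon$ we have $L(\eta_\varepsilon*f)=(1+bP)r_\varepsilon$, where
\[
r_\varepsilon(x)=\int\eta_\varepsilon'(x-y)\big(u(x)-u(y)\big)f(y)\,dy+\eta_\varepsilon*(u_xf)(x)
\]
is the Friedrichs commutator. It satisfies $\|r_\varepsilon\|_{(\gamma)}\le CM\|f\|_{(\gamma)}$. For fixed $t$ it tends to $0$ in $L^2_\gamma$, first for $f\in C_c^\infty$ and then for all $f$ by density. Apply \eqref{energy} to $\eta_\varepsilon*f$ with weight $\gamma-1$ and let $\varepsilon\to0$. This gives $f=0$.
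\end{proof}

The next lemma upgrades a solution from a weak space to a strong one.

\begin{lemma}\label{up}
Let $Y$ be as in Proposition \ref{lin}(a), with $Y\subset Y'=L^2_{\gamma'}$. Let $\cN(t,\cdot):Y'\to Y'$ be uniformly Lipschitz and measurable in $t$, with $\|\cN(t,g)\|_Y\le A\|g\|_Y+A'$ for $g\in Y$. Suppose that $f\in L^\infty(0,T;Y')$ solves $Lf=\cN(t,f)$ and that $f(0)\in Y$. Then, with $C_1=Ce^{CMT}$,
\[
\|f(t)\|_Y\le C_1\big(\|f(0)\|_Y+A'T\big)e^{C_1At}.
\]
The same holds for systems, with finite products of such spaces.
\end{lemma}

\begin{proof}
Extend the norm of $Y$ to $Y'$ by $+\infty$. It is convex and lower semicontinuous, by reflexivity for $X^\sigma_\gamma$ and by Fatou's lemma for $\cB$. In particular, Minkowski's inequality for this norm holds for $Y'$-valued integrals.

Put $f^0=0$ and $f^{n+1}(t)=S(t,0)f(0)+\int_0^tS(t,\tau)\cN(\tau,f^n(\tau))\,d\tau$. By Proposition \ref{lin}(b), $f$ is a fixed point of this iteration. The Lipschitz hypothesis then gives $f^n\to f$ in $C([0,T];Y')$. By induction and Proposition \ref{lin}(a), each $f^n$ satisfies the stated bound. By lower semicontinuity, so does $f$.
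\end{proof}

\section{Uniqueness: proof of Theorem \ref{B}(a)}

For every Lipschitz function $u$,
\begin{equation}\label{Fbd}
|F(u)(x)|\le C\|u_x\|_\infty\|u\|_{\Lip}\jb x .
\end{equation}
Hence a Lipschitz solution is locally Lipschitz in $(t,x)$. Let $M$ bound $\|u(t)\|_{\Lip}$ for both solutions, and put $c=e^{-MT}$. Constants in this section depend only on $b$, $M$ and $T$.

For either solution, let $y(t,\xi)$ be the flow, defined by $y_t=u(t,y)$ and $y(0,\xi)=\xi$. Put
\[
z=u(t,y),\qquad J=y_\xi,\qquad Z=z_\xi .
\]
Then $c\le J\le1/c$, $|Z|\le C$ and $|y|+|z|\le C\jb\xi$. The map $(t,\xi)\mapsto(t,y)$ is locally bi-Lipschitz, so the chain rule holds almost everywhere. It gives
\[
y_t=z,\qquad z_t=-\big[bP(uu_x)+\kappa K(u_x^2)\big]\circ y .
\]
The right sides are locally Lipschitz in $\xi$. Differentiating the time-integrated equations in $\xi$ gives
\[
J_t=Z,\qquad Z_t=\kappa Z^2/J-J\,\big[bK(uu_x)+\kappa P(u_x^2)\big]\circ y .
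\]
After a change of variables, each of the four nonlocal terms has the form
\[
\int\epsilon(\xi-\eta)\,e^{-|y(\xi)-y(\eta)|}\,q(\eta)\,d\eta,\qquad
\epsilon\in\{\tfrac12,-\tfrac12\operatorname{sgn}\},\quad q\in\{zZ,\ Z^2/J\}.
\]

Let $D(t,\xi)$ be the sum of the absolute differences of $y,z,J,Z$ for the two solutions. Then $D\le C\jb\xi$ and $D(0,\cdot)=0$. The two exponentials are at most $e^{-c|\xi-\eta|}$ and differ by at most $e^{-c|\xi-\eta|}(D(\xi)+D(\eta))$. The two functions $q$ are bounded by $C\jb\eta$ and differ by at most $C\jb\eta D(\eta)$. Since $\jb\eta\le2\jb\xi\jb{\xi-\eta}$, we obtain
\[
D(t,\xi)\le C\jb\xi\int_0^t\Big(D(\tau,\xi)+\int e^{-c|\xi-\eta|/2}D(\tau,\eta)\,d\eta\Big)d\tau .
\]

Put $d(t,\lambda)=\int e^{-\lambda\jb\xi}D(t,\xi)\,d\xi$, and let $c/8\le\lambda<\lambda'\le c/4$. We have
\[
\jb\xi e^{-\lambda'\jb\xi}\le\frac{e^{-\lambda\jb\xi}}{\lambda'-\lambda},\qquad
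e^{-\lambda\jb\xi}\le e^{-\lambda\jb\eta}e^{c|\xi-\eta|/4}.
\]
It follows that
\[
d(t,\lambda')\le\frac C{\lambda'-\lambda}\int_0^td(\tau,\lambda)\,d\tau .
\]
Iterating $n$ times with equal steps in $\lambda$ gives
\[
d(t,c/4)\le\frac{(C'nt)^n}{n!}\sup_\tau d(\tau,c/8)\le C(eC't)^n .
\]
Hence $D=0$ for $t<1/(eC')$, and the two solutions agree on that interval. Its length depends only on $b,M,T$, so finitely many repetitions cover $[0,T]$. \qed

\section{Persistence of the remainder}

Let $\Sigma$ be the Fr\'echet space of smooth functions $U$ with $|U^{(i)}|\le C_i\jb x^{1-i}$ for all $i\ge0$.

\begin{proposition}\label{pers}
Assume either that $s=1$ and $\delta\in\R$, or that $s>1$ and $\delta\ge0$. Let $u$ be a Lipschitz solution on $[0,T]$ with $\|u(t)\|_{\Lip}\le M$. Let $U\in C^1([0,T];\Sigma)$, and suppose that $E=U_t+F(U)$ lies in $C([0,T];X^m_\delta)$ for every $m$. Put $v=u-U$.

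If $v(0)\in X^s_\delta$, then $\sup_{t\le T}\|v(t)\|_{X^s_\delta}<\infty$. For fixed $b,s,\delta,\theta$, the bound depends only on upper bounds for $M$, $T$, $\|v(0)\|_{X^s_\delta}$ and finitely many seminorms of $U$ and $E$.
\end{proposition}

\begin{proof}
Write $v_j=\partial_x^jv$, $\delta_j=\delta+\theta j$ and $\Gamma=1+bP+\kappa(P-1)$. Let $L$ be the operator with coefficient $u$. The function $q=u_x+U_x=2U_x+v_1$ is bounded. Subtracting the equations for $u$ and $U$ and using \eqref{comm}, we get
\begin{align}
Lv_0&=-(1+bP)(U_xv_0)-\kappa K(qv_1)-E,\label{v0}\\
Lv_1&=-(1+bP)(U_{xx}v_0)-\Gamma(qv_1)-E_x .\label{v1}
\end{align}

\emph{Step 1: the case $s=1$.} Regard $q$ as a given coefficient. Since $|U_{xx}|\le C\jb x^{-1}$ and $0\le\theta\le1$, the linear part of the right side is bounded on $L^2_\gamma\times L^2_{\gamma+\theta}$ for every $\gamma$. The pair $(v_0,v_1)$ is bounded in this space for $\gamma=\min(\delta,-2)$. Lemma \ref{up} gives the bound for $\gamma=\delta$.

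\emph{Step 2: induction.} Let $\delta\ge0$, let $m\ge1$ be an integer, and let $0<\sigma\le1$. Suppose that $v$ is bounded in $X^m_\delta$ and that $v(0)\in X^{m+\sigma}_\delta$. It suffices to bound $v_m$ in $X^\sigma_{\delta_m}$.

Differentiate \eqref{v1}, using \eqref{comm} and $u_x=U_x+v_1$. For $1\le j\le m$ this gives
\begin{equation}\label{vj}
Lv_j=-\partial_x^jE+\sum_{\substack{i+l=j+1\\ i\ge1,\ l\ge0}}Q_{il}\big(U^{(i)}v_l\big)+\sum_{\substack{i+l=j+1\\ i,l\ge1}}Q'_{il}(v_iv_l),
\end{equation}
where each $Q_{il}$ and $Q'_{il}$ is a constant linear combination of $1$ and $P$.

Take $j=m$. For $l\le m-1$, the function $v_l$ is bounded in $X^1_{\delta_l}$. By Lemma \ref{lemX}(ii) and (iii), the products that do not contain $v_m$ satisfy
\[
U^{(i)}v_l\in X^1_{\delta_l+m-l}\subset X^1_{\delta_m},\qquad
v_iv_l\in X^1_{2\delta+\theta(m+1)}\subset X^1_{\delta_m},
\]
with bounds uniform in $t$. We treat these products and $\partial_x^mE$ as forcing terms.

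The remaining products are $U_xv_m$ and $v_1v_m$. Multiplication by $U_x$ is bounded on $L^2_{\delta_m}$ and on $X^\sigma_{\delta_m}$. If $m\ge2$, the same is true of multiplication by $v_1$, because $v_1$ is bounded in $X^1_0$. If $m=1$, write $v_1^2=\Phi(v_1)$ with $\Phi(r)=\min(r^2,\sup_{t,x}v_1^2)$, and use Lemma \ref{lemX}(iv). In both cases Lemma \ref{up} applies to $v_m$, with $Y'=L^2_{\delta_m}$ and $Y=X^\sigma_{\delta_m}$.
\end{proof}

\section{Existence: proof of Theorem \ref{B}(b) and (c)}\label{secB}

\emph{Step 1: the slope estimate.} Let $u$ be a Lipschitz solution on $[0,T]$ with $\|u(t)\|_{\Lip}\le M$ and $u(0)=u_0\in\cZ$. Equation \eqref{v1} with $U=0$ reads
\[
L(u_x)=-\Gamma\Phi(u_x),\qquad \Phi(r)=\min(r^2,M^2).
\]
By Lemma \ref{lemB}, $\|\Gamma\Phi(g)\|_{\cB}\le CM\|g\|_{\cB}$. Lemma \ref{up}, with $Y=\cB$ and $Y'=L^2_{-3/2}$, gives
\begin{equation}\label{slope}
\sup_{t\le T}\|u_x(t)\|_{\cB}\le C_*(MT)\,\|u_0'\|_{\cB},
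\end{equation}
where $C_*$ is an increasing function that depends only on $b$.

\emph{Step 2: smooth data.} We use the known local theory in $H^3$, which is the case $m=3$, $N=0$, $n=1$ of \cite[Theorem 1.2]{MT}. It states that each $u_0\in H^3$ has a solution in $C([0,T];H^3)$, where $T>0$ depends only on a bound for $\|u_0\|_{H^3}$. By Proposition \ref{pers} with $U=0$ and $\delta=\theta=0$, this solution continues in $H^3$ as long as $M(t)=\sup_{\tau\le t}\|u(\tau)\|_{\Lip}$ stays bounded.

Suppose also that $\|u_0\|_{\cZ}\le\varrho$. By \eqref{slope} and \eqref{Fbd}, there is $C_0=C_0(b)\ge1$ such that
\[
M(t)\le C_0\varrho+C_0tM(t)^2\qquad\text{whenever }tM(t)\le1 .
\]
Put $T=1/(16C_0^2\varrho)$. For $t\le T$, the bound $M(t)\le3C_0\varrho$ implies $M(t)<2C_0\varrho$. Since $M$ is continuous, the solution exists on $[0,T]$ with $M\le2C_0\varrho$. By \eqref{slope}, $\|u(t)\|_{\cZ}\le C\varrho$ there.

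\emph{Step 3: compactness.} Let $u^n$ be Lipschitz solutions on $[0,T]$ that are uniformly bounded in $\cZ$. By \eqref{Fbd} and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to some $u$. For each $t$, the sequence $u^n_x(t)$ is precompact in $L^2_{\rm loc}$, so it converges to $u_x(t)$ in $L^2_{\rm loc}$. By dominated convergence, $u$ solves \eqref{eq}. By Fatou's lemma, it satisfies the same bound in $\cZ$.

\emph{Step 4: general data.} For $u_0\in\cZ$, let $u_0^n=\eta_{1/n}*(\psi_0(\cdot/n)u_0)\in C_c^\infty$. Then $u^n_0\to u_0$ locally uniformly, and
\[
(u_0^n)'=\eta_{1/n}*\big(\psi_0(\cdot/n)u_0'+n^{-1}\psi_0'(\cdot/n)u_0\big).
\]
Mollification and multiplication by $\psi_0(\cdot/n)$ are uniformly bounded on $\cB$, by Lemmas \ref{lemX} and \ref{lemB}(iii). The function $n^{-1}\psi_0'(\cdot/n)u_0$ has $\cB$-norm at most $C\|u_0\|_{\Lip}$, by Lemma \ref{lemB}(i) with $r=0$. Hence $\|u_0^n\|_{\cZ}\le C\|u_0\|_{\cZ}$. Steps 2 and 3 now prove (b).

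\emph{Step 5: continuation.} By uniqueness there is a maximal Lipschitz solution. The first claim of (c) is \eqref{slope}. Suppose that $T^*<\infty$ and that $\|u_x(t)\|_\infty$ is bounded on $[0,T^*)$. Then \eqref{Fbd} and Gronwall's inequality bound $u(t,0)$. By \eqref{slope}, $u$ is bounded in $\cZ$ on $[0,T^*)$. Part (b) then continues $u$ past $T^*$, which is a contradiction. \qed

\section{Proof of Theorem \ref{A} and Corollary \ref{cor}}

By (I1), $V_I\subset\Sigma$. If $v\in X^s_\delta$, then $v'\in H^{s-1}\subset B$. Hence $\fA\subset\cZ$ continuously, by Lemma \ref{lemB}(i). Theorem \ref{B} gives the maximal Lipschitz solution, the lower bound for $T^*$ and the blow-up criterion.

\emph{Step 1: the equation for the coefficients.} Choose an integer $J$ with $2J>\delta+\frac32$. Since $P=\sum_{j<J}\partial_x^{2j}+P\partial_x^{2J}$, for $U\in V_I$ we have
\[
F(U)=UU_x+\sum_{j<J}\partial_x^{2j}H+P\partial_x^{2J}H,\qquad H=bUU_x+\kappa(U_x^2)_x\in\Sigma .
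\]
The last term lies in $X^m_\delta$ for every $m$, by the choice of $J$.

On each half-line $\pm x\ge2$, the other terms are linear combinations of functions
\[
|x|^{\alpha+\alpha'-1-2j}\log^{l''}|x|,\qquad (\alpha,l),(\alpha',l')\in I,\quad j\ge0,\quad l''\le l+l'.
\]
Multiply these functions by $\chi(\pm x)$. Those with exponent at least $-\delta-\frac12$ then lie in $V_I$, by (I2). The others lie in every $X^m_\delta$. Therefore
\[
F(U)=\Pi(U)+R(U),
\]
where $\Pi:V_I\to V_I$ and $R:V_I\to\bigcap_mX^m_\delta$ are quadratic maps.

Consider the finite-dimensional ODE
\begin{equation}\label{ode}
\dot U=-\Pi(U).
\end{equation}
The two ends decouple. At each end, the coefficient $a_\pm$ of $x$ satisfies $\dot a_\pm=-(b+1)a_\pm^2$, which gives \eqref{slopes}. If $(1,0)\notin I$, we set $a_\pm=0$.

If $\alpha''=\alpha+\alpha'-1-2j$, then $\alpha\ge\alpha''$, with equality only when $\alpha'=1$ and $j=0$. So the coefficients with a given exponent $\alpha''<1$ solve a linear inhomogeneous system determined by the coefficients with larger exponents. Consequently, the solution of \eqref{ode} exists up to the first time $T_I\le\infty$ at which $a_+$ or $a_-$ blows up.

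\emph{Step 2: bounds.} Write $u_0=U(0)+v(0)$ with $U(0)\in V_I$ and $v(0)\in X^s_\delta$. Let $U$ solve \eqref{ode} and put $v=u-U$. Then $U_t+F(U)=R(U)$. By Proposition \ref{pers}, $v$ is bounded in $X^s_\delta$ on $[0,T]$ for each $T<\min(T^*,T_I)$.

For these times $v_x\to0$ as $|x|\to\infty$. Hence $a_\pm(t)=\lim_{x\to\pm\infty}u_x$, and $|a_\pm(t)|\le\|u_x(t)\|_\infty$. It follows that $T^*\le T_I$. This proves (c).

\emph{Step 3: continuity in time.} Write $s=m+\sigma$ with $m$ an integer and $0\le\sigma<1$. Put $Y_j=L^2_{\delta_j}$ for $j<m$ and $Y_m=X^\sigma_{\delta_m}$. Then $\|v\|_{X^s_\delta}$ is equivalent to $\sum_{j\le m}\|v_j\|_{Y_j}$.

Let $G_j(U,v)$ be the right side of \eqref{v0} for $j=0$ and of \eqref{vj} for $j\geq1$, with $E=R(U)$ and $q=2U_x+v_1$. We claim that $G_j:V_I\times X^s_\delta\to Y_j$ is a continuous quadratic map. If $m\ge2$, this follows from the product estimates in the proof of Proposition \ref{pers}.

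If $m=1$, only the product $v_1^2$ needs an argument. In this case $\sigma>\frac12$, so $Y_1\subset H^\sigma\subset L^\infty$. Lemma \ref{lemX}(iv) gives
\[
\|f^2\|_{Y_1}\le2\|f\|_\infty\|f\|_{Y_1}\le C\|f\|_{Y_1}^2 .
\]
By polarization, multiplication is continuous on $Y_1$. This proves the claim.

By Proposition \ref{lin}(b),
\begin{equation}\label{duhj}
v_j(t)=S(t,0)v_j(0)+\int_0^tS(t,\tau)G_j(U,v)(\tau)\,d\tau .
\end{equation}
The function $G_j(U,v)$ is bounded in $Y_j$. It is strongly measurable, being weakly measurable with values in a separable space. Proposition \ref{lin}(c) now gives $v_j\in C([0,T];Y_j)$ for $T<T^*$. This proves (a).

\emph{Step 4: continuous dependence.} Let $\varrho=1+\sup_{t\le T}\|u(t)\|_{\cZ}$. By subdividing $[0,T]$, we may assume that $T\le c/\varrho$, with $c$ as in Theorem \ref{B}. For large $n$, the solutions $u^n=U^n+v^n$ then exist on $[0,T]$ and are uniformly bounded in $\cZ$.

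By Step 3 of Section \ref{secB} and uniqueness, $u^n\to u$ locally uniformly. By ODE theory, $U^n\to U$ in $C^1([0,T];V_I)$. By Proposition \ref{pers}, the $v^n$ are uniformly bounded in $X^s_\delta$.

Subtract the formulas \eqref{duhj} for $v^n$ and $v$. The terms
\[
(S^n-S)(t,0)v_j(0)+\int_0^t(S^n-S)(t,\tau)G_j(U,v)(\tau)\,d\tau
\]
tend to $0$ in $Y_j$, uniformly in $t$, by Proposition \ref{lin}(c) and dominated convergence. The operators $S^n$ are uniformly bounded, and $G_j$ is Lipschitz on bounded sets. Hence
\[
\|v^n(t)-v(t)\|_{X^s_\delta}\le o(1)+C\int_0^t\|v^n(\tau)-v(\tau)\|_{X^s_\delta}\,d\tau .
\]
Gronwall's inequality proves (b). \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Only the $C^1$ statement and the conservation laws remain. We have
\[
-v_t=R(U)+(1+bP)(Uv_x+U_xv+vv_x)+\kappa K(2U_xv_x+v_x^2).
\]
If the elements of $V_I$ are $O(\jb x^\theta)$, the Leibniz rule and Lemma \ref{lemX} show that the right side is a continuous map $V_I\times X^m_N\to X^{m-1}_N$. This covers every case except $\theta=0$, $n=-1$. In that case $Uv_x$ loses one power of $\jb x$, and the map is continuous into $H^{m-1}_{N-1}$. Finally, $\Pi(U)$ contains only exponents at most $-2n-1$, so $c_k^\pm$ is constant for $k\le\min(2n,N)$.
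\end{proof}

\section{Sharpness: proof of Theorem \ref{C}}

\subsection{Superlinear growth}

Let $g(R)=R^\alpha\log^lR$, so that $g(R)/R\to\infty$. Let $c(t)$ be the coefficient of $g$ at $+\infty$. As $R\to\infty$,
\[
\frac{u(t,Ry)}{g(R)}\to c(t)y^\alpha,\qquad \frac{u_x(t,Ry)}{g(R)}\to0,
\]
uniformly for $t\in[0,T]$ and $y\in[1,2]$.

Take a nonzero $\phi\in C_c^\infty(1,2)$ with $\phi\ge0$, and put $\phi_R=\phi(\cdot/R)$. Testing \eqref{eq} against $\phi_R-\phi_R''$ gives
\[
\Big[\int u(\phi_R-\phi_R'')\,dx\Big]_{t=0}^{t=T}
=\int_0^T\!\!\int\Big(\big(\tfrac{b+1}2u^2+\kappa u_x^2\big)\phi_R'-\tfrac12u^2\phi_R'''\Big)dx\,dt .
\]
The left side is $O(Rg(R))$. Divide by $g(R)^2$ and let $R\to\infty$ to obtain
\[
0=\frac{b+1}2\int_0^Tc(t)^2\,dt\int y^{2\alpha}\phi'(y)\,dy .
\]
The last integral equals $-2\alpha\int y^{2\alpha-1}\phi\,dy$, which is negative. Since $b\ne-1$ and $c$ is continuous, $c\equiv0$. The argument at $-\infty$ is the same. This proves (a).

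\subsection{The threshold $|x|^{-1/2}$}

Replacing $h(r)$ by $\min(h(r),\jb r^{1/8})$, we may assume that $h(r)\le\jb r^{1/8}$. Let $\mathcal F$ be the Fr\'echet space of real smooth functions satisfying \eqref{hbound}, with the best constants $C_j$ as seminorms. Then $\mathcal F\subset H^1_{-1/4}$. We derive a linear condition on $f$ that is necessary for existence, and then show that it fails for some $f\in\mathcal F$.

Put $a(t)=1/(1+(b+1)t)$. Then $U=a(t)x$ is an exact solution for small $t\ge0$.

\emph{Step 1: solutions of the adjoint linearized equation.} Consider
\begin{equation}\label{adj}
\phi_t+a(t)\,x\,(1+bP)\phi_x+2\kappa a(t)(1-P)\phi=0 .
\end{equation}
Let $\Theta_r$ be the flow on $\R$ of the vector field
\[
\Omega(\xi)=\xi+\frac{b\xi}{1+\xi^2},\qquad\text{for which}\qquad
\Omega''(\xi)=\frac{2b\,\xi(\xi^2-3)}{(1+\xi^2)^3}.
\]
Since $b\ne0$, $\Omega''$ has no zero in $[\frac12,\frac32]$. On this interval, $\partial_\xi^2\Theta_{-r}=-r\Omega''+O(r^2)$.

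Fix $t_0>0$ and put $r(t)=\int_t^{t_0}a(\tau)\,d\tau$. If $t_0$ is small enough, then for $0\le t\le t_0$,
\begin{equation}\label{curv}
\Theta_{r(t)}\big([\tfrac34,\tfrac54]\big)\subset(\tfrac12,\tfrac32),\qquad
|\partial_\xi^2\Theta_{-r(t)}|\ge c\,(t_0-t)\ \text{ on }[\tfrac12,\tfrac32].
\end{equation}
Take a nonzero $A_0\in C_c^\infty(\frac34,\frac54)$ and set
\[
\Xi(t,\eta)=\Theta_{r(t)}(\eta),\qquad
A(t,\eta)=A_0(\eta)\exp\Big(2\kappa\int_t^{t_0}a(\tau)\frac{\Xi(\tau,\eta)^2}{1+\Xi(\tau,\eta)^2}\,d\tau\Big).
\]
Then $\Xi_t=-a\Omega(\Xi)$ and $A_t=-2\kappa a\,\Xi^2A/(1+\Xi^2)$. Hence $Ae^{ix\Xi}$ solves \eqref{adj} for each $\eta$. For $\lambda\ge1$, the superposition
\[
\phi^\lambda(t,x)=\int e^{i(x\Xi(t,\eta)-\lambda\eta)}A(t,\eta)\,d\eta
=\int e^{i(x\xi-\lambda\Theta_{-r(t)}(\xi))}\tilde A(t,\xi)\,d\xi
\]
also solves \eqref{adj}. It is smooth in $t$ with values in the Schwartz class. The amplitude $\tilde A$ comes from the substitution $\xi=\Xi(t,\eta)$. It is smooth, independent of $\lambda$, and supported in $\frac12<\xi<\frac32$.

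We use van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St}: if a smooth real phase satisfies $|\varphi''|\ge\nu>0$ on an interval containing the support of $w\in C_c^1$, then $|\int e^{i\varphi}w|\le C\nu^{-1/2}\|w'\|_{L^1}$.

Let $p(D)$ be a Fourier multiplier with smooth symbol. Two integrations by parts show that $(1+x^2/\lambda^2)\,p(D)\phi^\lambda$ is an integral with the same phase. Its amplitude is supported in $[\frac12,\frac32]$ and is bounded in $C^1$, uniformly in $t$ and $\lambda\ge1$. By \eqref{curv},
\begin{equation}\label{disp}
|p(D)\phi^\lambda(t,x)|\le C_p\,\big(\lambda(t_0-t)\big)^{-1/2}\jb{x/\lambda}^{-2},\qquad 0\le t<t_0 .
\end{equation}

\emph{Step 2: a necessary condition.} Let $f\in\mathcal F$, and suppose that $x+f$ has a Lipschitz solution $u$ on $[0,t_0]$. By Proposition \ref{pers}, with $s=1$, $\delta=-\frac14$, $\theta=0$ and $E=0$, the function $v=u-ax$ is bounded in $H^1_{-1/4}$. It solves
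\[
v_t+(1+bP)\partial_x\big(axv+\tfrac12v^2\big)+2\kappa a(P-1)v+\kappa K(v_x^2)=0 .
\]
Both $v$ and $v_t$ are $O(\jb x)$, so we may pair this equation with $\phi^\lambda$. By \eqref{adj}, the linear terms cancel:
\[
\frac d{dt}\int v\phi^\lambda\,dx=\int\Big(\tfrac12v^2(1+bP)\phi^\lambda_x+\kappa v_x^2P\phi^\lambda_x\Big)dx .
\]
By \eqref{disp} and $\jb x\le\lambda\jb{x/\lambda}$, the right side is bounded in absolute value by
\[
C\|v\|_{H^1_{-1/4}}^2(t_0-t)^{-1/2}\sup_x\frac{\jb x^{1/2}}{\lambda^{1/2}\jb{x/\lambda}^2}\le C(t_0-t)^{-1/2}.
\]
This bound is integrable in $t$ and independent of $\lambda$.

Since $A_0$ vanishes near $0$, we have $\phi^\lambda(t_0,x)=\Psi'(x-\lambda)$ for a fixed Schwartz function $\Psi$. Hence $|\int v(t_0)\phi^\lambda(t_0)\,dx|\le\|v_x(t_0)\|_\infty\|\Psi\|_{L^1}$. Writing $g_\lambda=\phi^\lambda(0,\cdot)$, we conclude that
\begin{equation}\label{nec}
\sup_{\lambda\ge1}|\Lambda_\lambda f|<\infty,\qquad\text{where }\Lambda_\lambda f=\int fg_\lambda\,dx .
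\end{equation}

\emph{Step 3: the condition fails generically.} By \eqref{disp} at $t=0$, the $j$-th seminorm of $g_\lambda$ is at most
\[
C_j\sup_x\frac{\jb x^{1/2}}{\lambda^{1/2}\jb{x/\lambda}^2\,h(|x|)}\le C_j'\Big(\lambda^{-1/4}+\frac1{h(\sqrt\lambda)}\Big).
\]
Here we treated $|x|\le\sqrt\lambda$ and $|x|>\sqrt\lambda$ separately. So $\operatorname{Re}g_\lambda$ and $\operatorname{Im}g_\lambda$ tend to $0$ in $\mathcal F$ as $\lambda\to\infty$. On the other hand, Plancherel's theorem gives
\[
\Lambda_\lambda(\operatorname{Re}g_\lambda)-i\Lambda_\lambda(\operatorname{Im}g_\lambda)=\|g_\lambda\|_{L^2}^2=2\pi\|\tilde A(0,\cdot)\|_{L^2}^2,
\]
which is positive and independent of $\lambda$. Thus the continuous linear maps $\Lambda_\lambda$ are not equicontinuous on $\mathcal F$. By the Banach--Steinhaus theorem, the set of $f\in\mathcal F$ that satisfy \eqref{nec} is meagre.

Apply this with $t_0=1/n$ for all large integers $n$. The set of $f\in\mathcal F$ for which $x+f$ has a Lipschitz solution on some interval $[0,T]$ lies in a countable union of meagre sets. By Baire's theorem it is not all of $\mathcal F$. This proves (b). \qed

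\end{document}
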